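\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mdframed,tabularx}

\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\Paragraph}[1]{\paragraph{\textsf{\textbf{#1}}}}
\newcommand{\eds}{$\{0,1\}$-\textsc{EDS}}
\newcommand{\vc}{\textsc{VertexCover}}
\newcommand{\pc}{\textsc{PairedCover}}
\newcommand{\gtsp}{\textsc{GTSP}}

\title{How Hard Is It to Watch Only Some Links?
Tight Bounds for Edge Domination with Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for Edge Domination with Demands}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given a graph with edge costs and a set of demand edges, the
\emph{$\{0,1\}$-edge dominating set} problem asks for a cheapest set of
edges that touches every demand edge. This problem and its capacitated and
partial generalizations have had $8/3$-approximation algorithms for almost
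twenty years, but the hardness they inherit from vertex cover stops at $2$.
We close this gap by showing that an $(8/3-\epsilon)$-approximation, even
for costs in $\{1,2\}$, yields a $(2-\epsilon/6)$-approximation for vertex
cover. By the recent factor-two NP-hardness of vertex cover, the ratio $8/3$
is therefore optimal for all of these problems unless
$\mathrm{P}=\mathrm{NP}$. We prove the same lower bound for the metric
generalized traveling salesman problem with clusters of size two and, under
the Unique Games Conjecture, a lower bound of $4k/3-\epsilon$ for clusters
of any even size $k$.
\end{abstract}

\section{Introduction}

A network operator who installs a monitor on a link can observe that link
and every link that shares an endpoint with it. Installation costs vary from
link to link, and often only some of the links are critical enough to need
watching. If \emph{all} links must be watched, the operator can efficiently
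get within a factor $2$ of the cheapest placement. If only \emph{some} must
be watched, the best known factor is $8/3$. We ask whether this loss is a
weakness of the known algorithms or a property of the problem.

To make this precise, let $G=(V,E)$ be a simple undirected graph, and let
$V(F)$ denote the set of endpoints of the edges in $F\subseteq E$. We say
that $F$ \emph{dominates} an edge if that edge has an endpoint in $V(F)$.

\begin{mdframed}
\begin{tabularx}{\linewidth}{lX}
\multicolumn{2}{l}{\eds$(G,c,R)$:}\\
\textbf{Input:} & A graph $G=(V,E)$, costs $c:E\to\mathbb{Q}_{\ge0}$, and
demand edges $R\subseteq E$.\\
\textbf{Output:} & A cheapest set $F\subseteq E$ that dominates every edge
of $R$.
\end{tabularx}
\end{mdframed}

The case $R=E$ is the classical weighted edge dominating set problem,
\textsc{EDS}. In $b$-\textsc{EDS}, each edge $e$ must be dominated by $b(e)$
chosen edges, counted with multiplicity, and the \emph{capacitated} version
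also limits how often each edge may be chosen. Other variants charge a
penalty for each undominated edge. \emph{Prize-collecting} \textsc{EDS}
minimizes cost plus penalty, and \emph{generalized partial} \textsc{EDS}
minimizes cost subject to a budget on the total penalty. With unit
penalties, the latter is called \emph{partial} \textsc{EDS}.

We also study a routing problem, the \emph{generalized traveling salesman
problem} $k$-\gtsp. Its input is a finite metric space partitioned into
clusters of $k$ points, and its goal is a shortest closed tour through
exactly one point of each cluster.

\Paragraph{Related Work.}
\textsc{EDS} is NP-hard~\cite{YG}. Carr \textit{et al.}~\cite{CFKP} showed
that it is as hard to approximate as \vc{} and gave a $2.1$-approximation,
which Fujito and Nagamochi~\cite{FN} and Parekh~\cite{P02} improved to $2$.
Berger \textit{et al.}~\cite{BFNP} obtained the ratio $8/3$ for capacitated
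$b$-\textsc{EDS}, which includes \eds, and the ratio $2$ on bipartite
graphs. Parekh~\cite{P08} obtained $8/3$ for generalized partial
\textsc{EDS}. The constant $8/3$ is also the integrality gap of the natural
linear program for \eds{} (see~\cite{P08}).

The result closest to ours is due to Berger \textit{et al.}~\cite{BFNP}.
They showed that beating $8/3$ by their method, which adds valid
inequalities to that linear program, is as hard as beating $2$ for \vc. This
leaves open whether some other method can do better. Under the Unique Games
Conjecture (UGC), integrality gaps are known to translate into hardness for
a broad class of covering problems~\cite{KMTV}; our main reduction instead
uses \vc{} as a black box.

For $k$-\gtsp, Slav\'{\i}k~\cite{Sla} gave a $3k/2$-approximation. The best
earlier lower bound that we know of is the one inherited from vertex cover
in $k$-uniform hypergraphs, namely $k-\epsilon$ under the UGC~\cite{KR}.

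\Paragraph{Our Contributions.}
We prove the following for every fixed $\epsilon>0$.
\begin{enumerate}
\item \textbf{$(8/3-\epsilon)$-hardness for} \eds. The bound applies to
all polynomial-time algorithms and holds for costs in $\{1,2\}$. It matches
the algorithm of~\cite{BFNP}, and so also determines the approximability of
$b$-\textsc{EDS}, with or without capacities.
\item \textbf{$(8/3-\epsilon)$-hardness for prize-collecting and partial}
\textsc{EDS}. These bounds are tight as well, by~\cite{P08}.
\item \textbf{$(8/3-\epsilon)$-hardness for} $2$-\gtsp, up from
$2-\epsilon$.
\item \textbf{$(4k/3-\epsilon)$-hardness for} $k$-\gtsp{} \textbf{with
even $k$}, and $(4k^2/(3k+1)-\epsilon)$-hardness with odd $k$, under the
UGC.
\end{enumerate}
Items 1--3 are NP-hardness results, by way of Theorem~\ref{thm:vc} below.
Items 3 and 4 do not match the known algorithms. For even $k$, what remains
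is the gap between $4/3$ and $3/2$ for the ordinary TSP
(Remark~\ref{rem:tsp}).

\Paragraph{Preliminaries.}
All approximation algorithms run in polynomial time. We write
$[k]=\{1,\dots,k\}$, and $\tau(G)$ for the size of a minimum vertex cover of
$G$. A vertex cover of a hypergraph is a vertex set that meets every edge.
Statements marked ``$\circledast$'' are proved in the appendix. We use the
following result.

\begin{theorem}[\cite{OAI}]\label{thm:vc}
For every fixed $\delta>0$, it is NP-hard to approximate \vc{} within a
factor $2-\delta$ on simple unweighted graphs.
\end{theorem}

This theorem comes from a recent preprint. Khot and Regev~\cite{KR} proved
the same statement under the UGC, so all of our lower bounds also hold under
the UGC without reference to~\cite{OAI}.

\section{Structural Properties}

Both edge domination and generalized tours contain a covering problem in
which the vertices come in triples and are paid for two at a time.

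\begin{definition}[Layered hypergraph]
Let $\Omega$ be a set of $N$ \emph{cells}. A \emph{layered hypergraph} on
$\Omega$ is a $k$-uniform hypergraph $D$ with vertex set $\Omega\times[3]$
in which every edge lies inside one \emph{layer} $\Omega\times\{i\}$. For
$k=2$, we call $D$ a \emph{layered graph}.
\end{definition}

\begin{definition}[Paired cost]
For $C\subseteq\Omega\times[3]$, the \emph{load} of a cell $\omega$ is
$\ell_C(\omega)=|C\cap(\{\omega\}\times[3])|$. The \emph{paired cost} of
$C$ is
\[
\kappa(C)=\sum_{\omega\in\Omega}\lceil \ell_C(\omega)/2\rceil .
\]
The problem $k$-\pc{} asks for a vertex cover of a $k$-uniform layered
hypergraph $D$ of least paired cost. We denote this least cost by
$\kappa^*(D)$.
\end{definition}

We always assume that $D$ has an edge, so that $\kappa^*(D)\ge1$.

\begin{observation}\label{obs:kappa}
For all $C,C'\subseteq\Omega\times[3]$, we have
(i) $\kappa(C\cup C')\le\kappa(C)+\kappa(C')$, and
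(ii) $\kappa(C)\ge 2N-|J|$, where $J$ is the complement of $C$.
\end{observation}

Both parts hold cell by cell. For (ii), use
$\lceil\ell/2\rceil\ge 2-(3-\ell)$ for $0\le\ell\le3$.

The constant $8/3$ arises as follows. A cover that contains almost all
vertices costs almost $2N$. A cover that contains half of the vertices costs
only $3N/4$, \emph{provided that all of its loads are even}. The hardness of
\vc{} supplies the gap between ``half'' and ``almost all.'' Our task is to
make the loads even without knowing the cover.

\Paragraph{A Reduction Rule.}
We first pass to graphs in which every vertex has its own designated
neighbor.

\begin{definition}[Shift]
A \emph{shift} of a graph $H$ is a permutation $\pi$ of $V(H)$ such that $u$
and $\pi(u)$ are adjacent for every vertex $u$.
\end{definition}

\begin{observation}\label{obs:shift}
If $\pi$ is a shift of $H$ and $I$ is independent in $H$, then $I$ and
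$\pi^{-1}(I)$ are disjoint. In particular, $|I|\le|V(H)|/2$.
\end{observation}

The next lemma is a standard consequence of the theorem of Nemhauser and
Trotter~\cite{NT}.

\begin{lemma}\label{lem:nt}
$\circledast$ Given a graph $G$, one can compute in polynomial time a set
$S\subseteq V(G)$, an induced subgraph $H$ of $G-S$, and a shift of $H$,
such that (i) the union of $S$ with any vertex cover of $H$ is a vertex
cover of $G$, and (ii) $\tau(G)=|S|+\tau(H)$.
\end{lemma}

\Paragraph{Independent Sets in Products.}
The \emph{categorical product} $H\times H$ has vertex set $V(H)^2$, and
$(u,v)$ is adjacent to $(u',v')$ when both $uu'$ and $vv'$ are edges of $H$.
An independent set $I$ of $H$ gives two independent sets of the product,
$I\times V(H)$ and $V(H)\times I$, and we will exploit the freedom to choose
between them. In the other direction, we use a partition argument that
appears in Zhu's proof of the fractional Hedetniemi conjecture~\cite{Zhu}.

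\begin{lemma}\label{lem:product}
Let $H$ have $n$ vertices, and let $J$ be independent in $H\times H$. In
polynomial time, one can list $2n$ independent sets of $H$ whose sizes sum
to $|J|$.
\end{lemma}

\begin{proof}
Let $B$ consist of the pairs $(u,v)\in J$ for which $(u',v)\in J$ for some
neighbor $u'$ of $u$, and let $A=J\setminus B$. For every $v$, the set
$A_v=\{u:(u,v)\in A\}$ is independent by the definition of $B$.

For every $u$, the set $B_u=\{v:(u,v)\in B\}$ is independent as well.
Suppose that $v,v'\in B_u$ are adjacent. There is a neighbor $u'$ of $u$
with $(u',v)\in J$, and this pair is adjacent to $(u,v')\in J$, a
contradiction. The sizes of the sets $A_v$ and $B_u$ sum to
$|A|+|B|=|J|$.
\qed
\end{proof}

\section{Edge Domination}

In this section, we show that beating $8/3$ for $2$-\pc{} means beating $2$
for \vc. We then transfer this bound to \eds{} and its variants.

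\Paragraph{The Construction.}
Let $H$ be a graph with $n>0$ vertices and a shift $\pi$. The layered graph
$D(H,\pi)$ has the $N=n^3$ cells $(s,u,v)\in V(H)^3$. The copies of the
cells $(s,u,v)$ and $(s',u',v')$ are adjacent
\begin{itemize}
\item in layer 1, if $ss'\in E(H)$, $u=u'$ and $v=v'$;
\item in layer 2, if $s=s'$, $uu'\in E(H)$ and $vv'\in E(H)$;
\item in layer 3, if $s=s'$, $\pi(u)\pi(u')\in E(H)$ and $vv'\in E(H)$.
\end{itemize}

The coordinate $s$ acts as a switch. Edges in layers 2 and 3 never change
$s$, so a cover may treat each value of $s$ differently. If it reads the
coordinate $v$, these two layers agree. If it reads the coordinate $u$, the
shift makes them disagree, except on a few cells when the cover of $H$ is
small. We choose whichever option makes the load even.

\begin{lemma}\label{lem:complete}
If $H$ has an independent set of size $pn$, then
\[\kappa^*(D(H,\pi))\le(1-p)(2-p)N.\]
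\end{lemma}

\begin{proof}
Let $I$ be such a set. We put the copy of $(s,u,v)$ in layer $i$ into $C$
exactly when the vertex in the following table is \emph{not} in $I$.
\[
\begin{array}{c|ccc}
 & \ \text{layer 1}\ & \ \text{layer 2}\ & \ \text{layer 3}\ \\ \hline
s\in I\ & s & v & v\\
s\notin I\ & s & u & \pi(u)
\end{array}
\]
The two ends of any edge of $D(H,\pi)$ have table entries that are adjacent
in $H$. In layer 1, the entries are $s$ and $s'$. In layers 2 and 3, both
ends have the same $s$ and use the same row, so the entries are $v,v'$, or
$u,u'$, or $\pi(u),\pi(u')$. Since $I$ is independent, $C$ is a vertex
cover.

Among the cells with $s\in I$, the load is $0$ if $v\in I$ and $2$
otherwise. These cells have average cost $1-p$.

Among the cells with $s\notin I$, the layer-1 copy is always in $C$. By
Observation~\ref{obs:shift}, the conditions $u\in I$ and $\pi(u)\in I$ are
mutually exclusive, and each holds for a fraction $p$ of these cells. The
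load is therefore $2$ for a fraction $2p$ of them, and $3$ for the rest.
Their average cost is $2p+2(1-2p)=2-2p$. Altogether,
\[
\kappa(C)/N=p(1-p)+(1-p)(2-2p)=(1-p)(2-p).
\]
\qed
\end{proof}

\begin{lemma}\label{lem:sound}
Given a vertex cover $C$ of $D(H,\pi)$, one can find in polynomial time an
independent set of $H$ of size at least $(2-\kappa(C)/N)\,n/5$.
\end{lemma}

\begin{proof}
Let $J$ be the complement of $C$, which is independent in $D(H,\pi)$, and
let $J_i$ be the set of cells whose layer-$i$ copy is in $J$.

For each pair $(u,v)$, the set $\{s:(s,u,v)\in J_1\}$ is independent in $H$.
This gives $n^2$ independent sets of total size $|J_1|$. For each $s$, the
sets
\[
\{(u,v):(s,u,v)\in J_2\}\quad\text{and}\quad
\{(\pi(u),v):(s,u,v)\in J_3\}
\]
are independent in $H\times H$. As $\pi$ is a bijection, these $2n$ sets
have total size $|J_2|+|J_3|$. Lemma~\ref{lem:product} turns them into
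$4n^2$ independent sets of $H$ with the same total size.

We now have $5n^2$ independent sets of total size $|J|$, and
$|J|\ge2N-\kappa(C)$ by Observation~\ref{obs:kappa}. Since $N=n^3$, the
largest of them has the required size.
\qed
\end{proof}

\Paragraph{The Reduction.}
Let $\mathcal{A}$ be an approximation algorithm for $2$-\pc. We use it to
cover an arbitrary graph $G$ in four steps.

\begin{mdframed}
\begin{enumerate}
\item Compute $S$, $H$ and $\pi$ by Lemma~\ref{lem:nt}. If $H$ has no
vertices, output $S$.
\item Run $\mathcal{A}$ on $D(H,\pi)$ to obtain a vertex cover $C$.
\item Extract from $C$ an independent set $I$ of $H$ by
Lemma~\ref{lem:sound}.
\item Output $S\cup(V(H)\setminus I)$.
\end{enumerate}
\end{mdframed}

\begin{theorem}\label{thm:paired}
Let $0<\epsilon\le5/3$. If $2$-\pc{} has an
$(8/3-\epsilon)$-approximation, then \vc{} has a
$(2-\epsilon/6)$-approximation. Hence, it is NP-hard to approximate $2$-\pc{}
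within any constant below $8/3$.
\end{theorem}

\begin{proof}
The algorithm above runs in polynomial time and outputs a vertex cover of
$G$. By Lemma~\ref{lem:nt}(ii), it suffices to show that
$n-|I|\le(2-\epsilon/6)\,\tau(H)$ whenever $n=|V(H)|>0$. Write
$\tau(H)=(1/2+\eta)n$, where $0\le\eta\le1/2$ by
Observation~\ref{obs:shift}.

\smallskip\noindent
\textbf{Case 1: $\eta\ge\epsilon/20$.} Then
\[
n-|I|\le n\le\frac{2}{1+\epsilon/10}\,\tau(H)\le(2-\epsilon/6)\,\tau(H),
\]
because $(2-\epsilon/6)(1+\epsilon/10)=2+\epsilon(2-\epsilon)/60\ge2$.

\smallskip\noindent
\textbf{Case 2: $\eta<\epsilon/20$.} Lemma~\ref{lem:complete} with
$p=1/2-\eta$ gives
\[
\frac{\kappa^*(D(H,\pi))}{N}
\le\Bigl(\frac12+\eta\Bigr)\Bigl(\frac32+\eta\Bigr)
\le\frac34+\frac{5\eta}{2}.
\]
The cover returned by $\mathcal{A}$ therefore satisfies
\[
\frac{\kappa(C)}{N}
\le\Bigl(\frac83-\epsilon\Bigr)\Bigl(\frac34+\frac{5\eta}{2}\Bigr)
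\le2-\frac{3\epsilon}{4}+\frac{20\eta}{3}
\le2-\frac{5\epsilon}{12}.
\]
By Lemma~\ref{lem:sound}, $|I|\ge\epsilon n/12$. Since $n\le2\tau(H)$, we
get $n-|I|\le(2-\epsilon/6)\,\tau(H)$.

\smallskip
The NP-hardness now follows from Theorem~\ref{thm:vc}.
\qed
\end{proof}

\Paragraph{Demands.}
For a layered graph $D$, let $G_D$ be obtained from $D$ by adding a triangle
on the three copies of each cell. The edges of $D$ join distinct cells, so
$G_D$ is simple. Triangle edges have cost $1$, and edges of $D$ have
cost $2$.

\begin{lemma}\label{lem:triangles}
(i) For every $C\subseteq\Omega\times[3]$, there is a set $F$ of $\kappa(C)$
triangle edges with $C\subseteq V(F)$. (ii) Every $F\subseteq E(G_D)$
satisfies $\kappa(V(F))\le c(F)$.
\end{lemma}

\begin{proof}
Any $\ell$ vertices of a triangle can be covered by $\lceil\ell/2\rceil$ of
its edges, which gives (i). Every edge $xy$ of $G_D$ has
$\kappa(\{x,y\})=c(xy)$, so (ii) follows from
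Observation~\ref{obs:kappa}(i).
\qed
\end{proof}

\begin{theorem}\label{thm:eds}
Let $0<\epsilon\le5/3$. An $(8/3-\epsilon)$-approximation for \eds{} with
costs in $\{1,2\}$ yields a $(2-\epsilon/6)$-approximation for \vc.
Hence, unless $\mathrm{P}=\mathrm{NP}$, the best constant approximation
ratio for \eds, $b$-\textsc{EDS} and capacitated $b$-\textsc{EDS} is exactly
$8/3$.
\end{theorem}

\begin{proof}
Given a layered graph $D$, consider $G_D$ with demand edges $R=E(D)$. A set
$F$ is feasible if and only if $V(F)$ is a vertex cover of $D$. By
Lemma~\ref{lem:triangles}, the optimum equals $\kappa^*(D)$, and every
feasible $F$ gives the cover $V(F)$, of paired cost at most $c(F)$. Thus a
$\rho$-approximation for \eds{} is also one for $2$-\pc, and
Theorem~\ref{thm:paired} applies. The other two problems contain \eds, and
all three have an $8/3$-approximation~\cite{BFNP}.
\qed
\end{proof}

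\begin{remark}
Two distinct costs are necessary. With unit costs, a maximal matching $M$ in
$R$ is feasible, and any edge dominates at most two edges of $M$. So $M$ is
a $2$-approximate solution.
\end{remark}

\Paragraph{Penalties.}
Penalties can imitate demands directly. Unit penalties need an additional
step, in which we replicate the cells until the triangle edges are too few
to matter.

\begin{lemma}\label{lem:partial}
$\circledast$ For every fixed $\delta>0$, a $\rho$-approximation for partial
\textsc{EDS} with costs in $\{1,2\}$ yields a $(\rho+\delta)$-approximation
for $2$-\pc.
\end{lemma}

\begin{theorem}
Unless $\mathrm{P}=\mathrm{NP}$, the best constant approximation ratio for
partial, generalized partial and prize-collecting \textsc{EDS} is exactly
$8/3$.
\end{theorem}

\begin{proof}
For the first two problems, the lower bound follows from
Lemma~\ref{lem:partial} and Theorem~\ref{thm:paired}. The upper bound is
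Parekh's $8/3$-approximation for generalized partial
\textsc{EDS}~\cite{P08}.

For the prize-collecting problem, take $G_D$ with penalty $1$ on the edges
of $D$ and penalty $0$ on the triangle edges. By
Lemma~\ref{lem:triangles}(i), the optimum is at most $\kappa^*(D)$. Given a
solution $F$, add to $V(F)$ one endpoint of each undominated edge of $D$.
The result is a vertex cover of $D$. By Lemma~\ref{lem:triangles}(ii) and
Observation~\ref{obs:kappa}(i), its paired cost is at most the cost plus the
penalty of $F$. So Theorem~\ref{thm:paired} applies again.

For the matching upper bound, let $q$ be the least positive penalty. Run
Parekh's algorithm with the budgets $0,q,2q,4q,\dots$, until the budget
exceeds the sum of all penalties, and keep the best solution. If an optimal
solution pays cost $c^*$ and penalty $q^*$, one of these budgets lies in
$[q^*,2q^*]$. That run has value at most $\frac83c^*+2q^*$.
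\qed
\end{proof}

\section{Generalized Tours}

In this section, we replace each triangle by three long paths with common
ends. This is the classical example behind the $4/3$ lower bound on the
integrality gap of the subtour relaxation of the TSP. A tour can go out
along one path and return along another, so it too pays for the paths two at
a time.

\begin{lemma}\label{lem:tour}
For all fixed $k\ge2$, $\rho\ge1$ and $\delta>0$, a $\rho$-approximation for
$k$-\gtsp{} yields a $(\rho+\delta)$-approximation for $k$-\pc.
\end{lemma}

\begin{proof}
Let $D$ be a $k$-uniform layered hypergraph, and let $L\ge2$ be a constant
chosen below. We build a graph $\Gamma$ with unit edge lengths and a root
$r$. For each cell $\omega$, it has a new vertex $z_\omega$ and three
internally disjoint $r$-$z_\omega$ paths of length $L$, one for each copy of
$\omega$. The internal vertices of the path of $x\in\Omega\times[3]$ are
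called $(x,1),\dots,(x,L-1)$.

For each edge $e$ of $D$ and each $j\in[L-1]$, create a cluster of $k$ new
points, located at the vertices $(x,j)$ with $x\in e$. Create one more
cluster of $k$ points located at $r$, and let $m$ be the number of clusters.
The distance between two distinct points is $1/m$ plus the distance between
their locations in $\Gamma$. This is a metric.

\smallskip\noindent
\textit{Claim 1: There is a tour of length at most $(2L+1)\kappa^*(D)$.}

Let $C$ be an optimal cover. Any two paths of a cell form a cycle of length
$2L$ through $r$. Hence a closed walk through $r$ of length $2L\kappa(C)$
traverses the paths of all $x\in C$. Since $C$ is a cover, this walk passes
through a location of every cluster. Shortcutting it gives a tour through
$m$ points, of length at most $2L\kappa^*(D)+1\le(2L+1)\kappa^*(D)$.

\smallskip\noindent
\textit{Claim 2: From a tour of length $T$, one can compute a vertex cover
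of $D$ of paired cost at most $T/(2L-2)$.}

Expand the tour along shortest paths into a closed walk $W$ in $\Gamma$. It
passes through $r$ and has length $|W|\le T$. For $j\in[L-1]$, let $C_j$ be
the set of all $x$ such that $W$ visits $(x,j)$. Each $C_j$ is a vertex
cover of $D$. Fix a cell $\omega$, and let $w_\omega$ be the number of steps
that $W$ takes on its three paths. We show that
\begin{equation}\label{eq:cell}
w_\omega\ \ge\ 2\sum_{j=1}^{L-1}\lceil\ell_{C_j}(\omega)/2\rceil .
\end{equation}

Every vertex has even degree in the edge multiset of $W$. So the
multiplicities of the edges along one path all have the same parity, and we
call the path \emph{odd} or \emph{even} accordingly. Since $z_\omega$ has
even degree, the cell has zero or two odd paths.

On an odd path, $W$ takes at least $L$ steps and visits every vertex. On an
even path, $W$ takes at least two steps for each internal vertex that it
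visits. To see this, root a spanning tree of the support of $W$ at $r$. The
visited internal vertices have distinct parent edges, these edges lie on the
path, and each of them is used at least twice.

If no path is odd, then $w_\omega\ge2\sum_j\ell_{C_j}(\omega)$, which
implies~\eqref{eq:cell}. If two paths are odd and $W$ visits $a$ internal
vertices of the third, then $w_\omega\ge2L+2a$, whereas the right side
of~\eqref{eq:cell} equals $2(L-1)+2a$. This proves~\eqref{eq:cell}. Summing
over all cells gives $T\ge2\sum_j\kappa(C_j)$, so the cheapest $C_j$
satisfies the claim.

\smallskip
The two claims give the ratio $\rho(2L+1)/(2L-2)$, which is at most
$\rho+\delta$ for a large enough constant $L$.
\qed
\end{proof}

Lemma~\ref{lem:tour} and Theorem~\ref{thm:paired} together give our bound
for clusters of size two.

\begin{theorem}\label{thm:gtsp2}
It is NP-hard to approximate $2$-\gtsp{} within any constant below $8/3$.
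\end{theorem}

\Paragraph{Larger Clusters.}
For $k>2$, we start from a structured hardness result of Bansal and Khot. It
provides $k$ different small covers of the same hypergraph, and switching
among them takes the place of the shift and the product.

\begin{theorem}[\cite{BK}]\label{thm:bk}
Assume the UGC. For all fixed $k\ge2$ and $\delta>0$, it is NP-hard to
distinguish between the following cases for a $k$-uniform hypergraph $H$ on
$n$ vertices.
\begin{itemize}
\item \textsc{Yes}: There are disjoint vertex sets $V_1,\dots,V_k$, each of
size at least $(1-\delta)n/k$, such that every edge has at most one vertex
in each $V_a$.
\item \textsc{No}: Every vertex cover has size at least $(1-\delta)n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:gtspk}
Assume the UGC, and fix $k\ge2$. It is NP-hard to approximate $k$-\gtsp{}
within any constant below $4k/3$ if $k$ is even, or below $4k^2/(3k+1)$ if
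$k$ is odd.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tour}, it suffices to prove these bounds for $k$-\pc.
Given $H$ as in Theorem~\ref{thm:bk}, define a layered hypergraph $D$ on the
$N=n^2$ cells $(u,v)\in V(H)^2$. For every edge $e$ and vertex $v$ of $H$,
layers 1 and 2 each contain the edge $e\times\{v\}$, and layer 3 contains
the edge $\{v\}\times e$. Each layer thus consists of $n$ disjoint copies
of $H$.

In the \textsc{No} case, a cover of $D$ omits at most $3\delta N$ vertices.
By Observation~\ref{obs:kappa}(ii), $\kappa^*(D)\ge(2-3\delta)N$.

In the \textsc{Yes} case, shrink the sets $V_a$ to the size of the smallest
one, so that $|V_a|\le n/k$. The set $X$ of remaining vertices has size at
most $\delta n$. An edge that avoids $X$ has exactly one vertex in each
$V_a$, so every set $V_a\cup X$ is a vertex cover of $H$.

Split $[k]$ into the blocks $\{1,2\},\{3,4\},\dots$, with a final singleton
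block $\{k\}$ if $k$ is odd. Let $a^-$ and $a^+$ be the smallest and the
largest element of the block of $a$. We define a set $C$ as follows. If $u$
or $v$ lies in $X$, then $C$ contains all three copies of $(u,v)$. If
$u\in V_a$ and $v\in V_b$, then $C$ contains the copy of $(u,v)$
\[
\text{in layer 1 if } a=b,\qquad
\text{in layer 2 if } a=b^+,\qquad
\text{in layer 3 if } b=a^-.
\]
On each copy of $H$, the set $C$ selects either all vertices or a set of the
form $V_i\cup X$. So $C$ is a vertex cover of $D$.

Consider the load of a cell with $u\in V_a$ and $v\in V_b$. It is $0$ if $a$
and $b$ lie in different blocks. Within a block $\{i,i+1\}$, the selected
layers are:
\[
\begin{array}{c|cccc}
(a,b)\ & \ (i,i)\ & \ (i+1,i+1)\ & \ (i+1,i)\ & \ (i,i+1)\ \\ \hline
\text{layers}\ & 1,3 & 1,2 & 2,3 & \text{none}
\end{array}
\]
Each block of size two therefore contributes at most $3N/k^2$ to
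$\kappa(C)$. A singleton block contributes at most $2N/k^2$, and the cells
that involve $X$ contribute at most $4\delta N$. Hence
\[
\frac{\kappa^*(D)}{N}\le 4\delta+
\begin{cases}
3/(2k) & \text{if $k$ is even,}\\
(3k+1)/(2k^2) & \text{if $k$ is odd.}
\end{cases}
\]
As $\delta\to0$, the ratio between the bounds in the two cases tends to the
claimed value.
\qed
\end{proof}

\begin{remark}\label{rem:tsp}
Slav\'{\i}k's algorithm~\cite{Sla} solves a linear relaxation and keeps the
points of value at least $1/k$. The subtour relaxation on these points costs
at most $k$ times the optimum. Any algorithm that rounds the subtour
relaxation within a factor $\gamma$ thus gives a $k\gamma$-approximation for
$k$-\gtsp. If the conjectured value $\gamma=4/3$ can be achieved in
polynomial time, then Theorem~\ref{thm:gtsp2} and the even case of
Theorem~\ref{thm:gtspk} are tight. We do not prove a matching upper bound.
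\end{remark}

\begin{thebibliography}{99}

\bibitem{BK}
N.~Bansal and S.~Khot.
Inapproximability of hypergraph vertex cover and applications to scheduling
problems. In \textit{ICALP}, 2010.

\bibitem{BFNP}
A.~Berger, T.~Fukunaga, H.~Nagamochi, and O.~Parekh.
Approximability of the capacitated $b$-edge dominating set problem.
\textit{Theoretical Computer Science} 385, 2007.

\bibitem{CFKP}
R.~Carr, T.~Fujito, G.~Konjevod, and O.~Parekh.
A $2\frac1{10}$-approximation algorithm for a generalization of the weighted
edge-dominating set problem.
\textit{Journal of Combinatorial Optimization} 5, 2001.

\bibitem{FN}
T.~Fujito and H.~Nagamochi.
A 2-approximation algorithm for the minimum weight edge dominating set
problem. \textit{Discrete Applied Mathematics} 118, 2002.

\bibitem{KR}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\varepsilon$.
\textit{Journal of Computer and System Sciences} 74, 2008.

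\bibitem{KMTV}
A.~Kumar, R.~Manokaran, M.~Tulsiani, and N.~K. Vishnoi.
On LP-based approximability for strict CSPs. In \textit{SODA}, 2011.

\bibitem{NT}
G.~L. Nemhauser and L.~E. Trotter, Jr.
Vertex packings: structural properties and algorithms.
\textit{Mathematical Programming} 8, 1975.

\bibitem{OAI}
OpenAI.
The factor-two hardness threshold for vertex cover.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{P02}
O.~Parekh.
Edge dominating and hypomatchable sets. In \textit{SODA}, 2002.

\bibitem{P08}
O.~Parekh.
Approximation algorithms for partially covering with edges.
\textit{Theoretical Computer Science} 400, 2008.

\bibitem{Sla}
P.~Slav\'{\i}k.
The errand scheduling problem. Technical report, SUNY at Buffalo, 1997.

\bibitem{YG}
M.~Yannakakis and F.~Gavril.
Edge dominating sets in graphs.
\textit{SIAM Journal on Applied Mathematics} 38, 1980.

\bibitem{Zhu}
X.~Zhu.
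The fractional version of Hedetniemi's conjecture is true.
\textit{European Journal of Combinatorics} 32, 2011.

\end{thebibliography}

\appendix

\section{Deferred Proofs on Structural Properties}

\begin{proof}[of Lemma~\ref{lem:nt}]
Consider the linear program that minimizes $\sum_u x_u$ subject to $x\ge0$
and $x_u+x_v\ge1$ for all $uv\in E(G)$. Nemhauser and Trotter~\cite{NT}
showed that an optimal solution $x$ with values in $\{0,\frac12,1\}$ can be
computed in polynomial time, and that some minimum vertex cover of $G$
contains every vertex of value $1$. Let $S$ be the set of these vertices,
and let $H$ be induced by the $n$ vertices of value $\frac12$.

By feasibility of $x$, every edge of $G$ either lies in $H$ or has an
endpoint in $S$. This gives (i), and also $\tau(G)\le|S|+\tau(H)$. A minimum
cover that contains $S$ must also cover $H$, which gives the reverse
inequality and hence (ii).

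To find a shift, form the bipartite graph $B$ with vertices $u^L,u^R$ for
each $u\in V(H)$ and edges $u^Lv^R,v^Lu^R$ for each $uv\in E(H)$. A perfect
matching of $B$ defines a shift of $H$. Suppose that $B$ has no perfect
matching. By K\H{o}nig's theorem, it has a vertex cover $K$ with $|K|<n$.
Put $x'_u=|K\cap\{u^L,u^R\}|/2$ for $u\in V(H)$, and $x'_u=x_u$ elsewhere.
For $uv\in E(H)$, the edges $u^Lv^R$ and $v^Lu^R$ are disjoint, so
$x'_u+x'_v\ge1$. All other edges have an endpoint in $S$. Thus $x'$ is
feasible and has a smaller value than $x$, a contradiction.
\qed
\end{proof}

\section{Deferred Proofs on Edge Domination}

\begin{proof}[of Lemma~\ref{lem:partial}]
Let $D$ be a layered graph with $N$ cells, and let $t=\lceil3N/\delta\rceil$.
Define a layered graph $D'$ on the cells $\Omega\times[t]$. In layer $i$,
the cells $(\omega,j)$ and $(\omega',j')$ are adjacent exactly when $\omega$
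and $\omega'$ are adjacent in layer $i$ of $D$. Every edge of $D$ thus has
$t^2$ copies in $D'$.

Consider partial \textsc{EDS} on $G_{D'}$, where at most $3Nt$ edges may
remain undominated. This budget is the number of triangle edges.
Replicating an optimal cover of $D$ gives a cover of $D'$ of paired cost
$t\kappa^*(D)$. By Lemma~\ref{lem:triangles}(i), the optimum is therefore at
most $t\kappa^*(D)$. Let $F$ be a feasible solution with
$c(F)\le\rho\,t\kappa^*(D)$.

Choose an index $j(\omega)\in[t]$ for each $\omega\in\Omega$, uniformly and
independently. Let $C$ consist of all $(\omega,i)$ such that the layer-$i$
copy of $(\omega,j(\omega))$ belongs to $V(F)$. By
Lemma~\ref{lem:triangles}(ii),
\[
\mathbb{E}[\kappa(C)]=\kappa(V(F))/t\le\rho\,\kappa^*(D).
\]
Let $Z$ be the number of edges of $D$ that have no endpoint in $C$. An edge
of $D$ joins two distinct cells, so the random indices select one of its
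$t^2$ copies uniformly. The edge is counted in $Z$ exactly when this copy is
undominated. Hence $\mathbb{E}[Z]\le3Nt/t^2\le\delta$.

The quantity $\kappa(C)+Z$ is a sum of polynomially many terms, each of
which depends on at most two indices. The method of conditional expectations
therefore finds, in polynomial time, indices for which
$\kappa(C)+Z\le\rho\,\kappa^*(D)+\delta$. Adding to $C$ one endpoint of each
uncovered edge gives a vertex cover of $D$. By
Observation~\ref{obs:kappa}(i) and $\kappa^*(D)\ge1$, its paired cost is at
most $(\rho+\delta)\,\kappa^*(D)$.
\qed
\end{proof}

\end{document}
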